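# Optimal Higgs Mass Bound for an Anomaly-Free Supersymmetric U(1) Gauge Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A U(1) gauge factor broken together with supersymmetry at a scale $M$ raises the upper bound on the lightest Higgs mass, by an amount that depends on an unknown coupling and unknown charges. For the model with one singlet vacuum expectation value, I remove this dependence by requiring anomaly cancellation and no Landau pole below a scale $\Lambda$. The trace of the squared charges is then at least $N_*=14.10$ times the squared Higgs charge, and this constant is the best possible. With two light doublets, tree-level matching and one-loop running, it gives $m_h^2<M_W^2\cos^22\beta+16\pi^2v^2/[N_*\ln(\Lambda/M)]$. This is 132.5 GeV for $M=1$ TeV and $\Lambda=2\times10^{16}$ GeV. A family-universal model with unified gauge couplings and light singlet neutrinos comes within 1 GeV of the bound.

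## 1. Why an Absolute Bound?

Seen from low energies, an extra U(1) is a way to make the Higgs boson heavier. Ma [1], and Keith and Ma [2], integrated out the singlet that breaks it and obtained a two-doublet potential which depends on the new gauge coupling $g_x$ and on a charge parameter $a$. Including the top-quark correction, they found $m_h<142$ GeV in the $E_6$ model $U(1)_\eta$, and about 190 GeV for $g_x^2=0.5$. Their bound has no maximum as a function of $g_x$. Later work refined it for particular charge assignments [3,4].

Seen from high energies, the coupling is not free. Its Landau pole is fixed by ${\rm Tr}X^2$, the sum of the squared charges of all chiral superfields [5,6]. A large Higgs mass therefore needs a small ratio
$$N={\rm Tr}X^2/X(H_2)^2 .$$
The usual choice $X=T_{3R}$ [7,8] has $N\ge28$, and Lodone [9] showed that it is the best combination of $Y$ and $B-L$. Three **27**'s of $E_6$, with the most favorable admixture of hypercharge, give $N=21.6$ for $U(1)_\eta$ and $N=36$ for $U(1)_N$.

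The anomaly conditions of models with a charged $\mu$ term have been studied in detail [6,10,11]. To my knowledge, $N$ has not been minimized over their solutions. That is done here, for every allowed set of exotic fields and with family-dependent charges and kinetic mixing included.

## 2. Nondecoupling and the Landau Pole

Under $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_X$, let
$$H_1\sim(1,2,-\tfrac12;h_1),\quad H_2\sim(1,2,\tfrac12;h_2),\quad \chi\sim(1,1,0;-\sigma),\qquad \sigma=h_1+h_2\ne0 .$$
I make four assumptions.

(i) Only these fields have vacuum expectation values. Their potential is that of Ref. [1], with superpotential $f\chi H_1H_2$.

(ii) The three $3\times3$ Yukawa matrices of the quarks and charged leptons are nonsingular.

(iii) Any further standard-model singlets are allowed. All other new fields, called exotics, have a nonsingular mass matrix among themselves, made of bare masses and renormalizable couplings to $\chi$. Colorless exotics have integer electric charges.

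(iv) All anomalies cancel.

Let $X'$ be the combination of $X$ and $Y$ that has no kinetic mixing with $Y$ at the scale $M$. Normalize it so that $\chi,H_1,H_2$ have charges $1,-a,-(1-a)$, and call its coupling $g_x$. Take $u=\langle\chi\rangle$ much larger than $v=174.1$ GeV and than the soft trilinear term, so that both doublets are light. Their quartic couplings are then [1,2]
$$\begin{aligned}
\lambda_1&=\tfrac14(g_1^2+g_2^2)+2af^2-f^4/g_x^2, &\lambda_3&=\tfrac14(g_2^2-g_1^2)+f^2-f^4/g_x^2,\\
\lambda_2&=\tfrac14(g_1^2+g_2^2)+2(1-a)f^2-f^4/g_x^2, &\lambda_4&=-\tfrac12g_2^2+f^2 .
\end{aligned}\tag{1}$$
At tree level,
$$m_h^2\le2v^2[\lambda_1\cos^4\beta+\lambda_2\sin^4\beta+2(\lambda_3+\lambda_4)\sin^2\beta\cos^2\beta],$$
with equality for $m_A\gg v$. For any combination $Z$ of $X$ and $Y$, define
$$w(Z)=(1-\sin^4\beta)\,h_1(Z)+(1-\cos^4\beta)\,h_2(Z).\tag{2}$$
Completing the square in $f^2$ gives
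$$m_h^2\le M_W^2\cos^22\beta+2v^2\left[g_1^2w(Y)^2+g_x^2w(X')^2\right]-\frac{2v^2}{g_x^2}\left[f^2+g_x^2w(X')\right]^2 .\tag{3}$$

The Abelian kinetic terms define a quadratic form $K_\mu(Z)$, the inverse squared coupling of $Z$ at the scale $\mu$. Since $Y$ and $X'$ are orthogonal under $K_M$, the first bracket in Eq. (3) equals $\max_Z w(Z)^2/K_M(Z)$. At one loop [5],
$$K_M(Z)=K_\Lambda(Z)+t\,{\rm Tr}Z^2,\qquad t=\frac{1}{8\pi^2}\ln\frac\Lambda M .\tag{4}$$
Fields with bare masses far above $M$ can be ignored, since they cancel in the anomalies and only add to $K_M$. There is no Abelian Landau pole up to $\Lambda$ precisely when $K_\Lambda$ is positive definite, and then $K_M(Z)>t\,{\rm Tr}Z^2$.

In Secs. 3 and 4, I prove that (ii)–(iv) imply
$$T\equiv{\rm Tr}X^2\ \ge\ N_*\,w(X)^2\quad\text{for all }\beta,\qquad 14.100<N_*<14.103 .\tag{5}$$
Every $Z$ not proportional to $Y$ satisfies the same assumptions as $X$. Hence Eq. (5) holds for these $Z$, and for $Y$ by continuity. Eqs. (3) to (5) then give the main result,
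$$\boxed{\,m_h^2<M_W^2\cos^22\beta+\frac{16\pi^2v^2}{N_*\ln(\Lambda/M)}\,}\tag{6}$$
In Sec. 5, I show that $N_*$ cannot be replaced by a larger number.

## 3. Framework for Anomaly Cancellation

The analysis of the linear anomalies below follows Erler [10].

By (ii), the singlet quarks and leptons can be labeled so that family $i$ has charges
$$Q:\ q_i,\qquad u^c:\ -q_i-h_2,\qquad d^c:\ -q_i-h_1,\qquad L:\ l_i,\qquad e^c:\ -l_i-h_1 .$$
Let $q$ and $\ell$ be the averages of $q_i$ and $l_i$, and put $V_q=\sum(q_i-q)^2$ and $V_l=\sum(l_i-\ell)^2$. With $x=q+\sigma/4$, the three families and $H_1,H_2,\chi$ contribute to $T$ the amount
$$11h_2^2+13h_1^2-\tfrac54\sigma^2+36x^2+(3\ell+h_1)^2+12V_q+3V_l .\tag{7}$$

By (iii), some term in the determinant of the exotic mass matrix is nonzero. This term links each exotic multiplet to a conjugate one, and the two charges in a link add up to $0$ or $\sigma$. Give a link weight $\omega=1$ if the representation is complex. Give it weight $\omega=\frac12$ if the representation is self-conjugate, because each such multiplet then occurs at two link ends. A sum over exotics is thus a weighted sum over links.

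Links with total charge zero contribute to no anomaly and can only increase $T$. Each remaining link has a dimension $d$, hypercharges $\pm Y$, and charges $(\sigma\pm\delta)/2$. Summing over these links, define
$$m=\tfrac12\sum\omega d,\qquad R=\sum\omega d\,Y\delta,\qquad n=\sum\omega I_2,\qquad n_3=\sum\omega I_3 .$$
Here $I_2$ and $I_3$ are the Dynkin indices, counted with multiplicity and normalized to 1 for the fundamental. These links contribute $m\sigma^2+\frac12\sum\omega d\,\delta^2$ to $T$.

The ordinary fields and higgsinos contribute $-3\sigma$ to the $SU(3)^2X$ anomaly. They also contribute $-3\sigma$ to ${\rm Tr}\,Q_{em}^2X$. Together with the $SU(2)^2X$ anomaly, this gives
$$n_3=3,\qquad \sum\omega\,{\rm Tr}Q_{em}^2=3,\qquad 9q+3\ell+(n+1)\sigma=0 .\tag{8}$$
The second condition is the same as $\sum\omega dY^2=3-n/2$, so $0\le n\le6$. The $YX^2$ anomaly reads
$$3(2h_1-4h_2)q+6h_1\ell+5(h_1^2-h_2^2)+\sigma R=0 .$$
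Eliminate $\ell$, divide by $\sigma$, and define
$$p=(5-4n)h_2+(9-4n)h_1,\qquad r=h_2+(n-3)h_1 .$$
The result is
$$R=12x+2r,\qquad 3\ell+h_1=\tfrac14p-9x .\tag{9}$$

All terms in the first two sums of Eq. (8) are nonnegative, so only two cases arise.

- The colored links are three pairs of color triplets, counted with $SU(2)$ multiplicity. Then $m\ge9/2$.
- The only colored link is a Majorana octet $G\sim(8,1,0)$, which contributes 2 to $m$ and is electrically neutral.

In either case, a colorless link must be a singlet pair $E\sim(1,1,\pm1)$, a doublet pair $(1,2,\pm\frac12)$, or a Majorana triplet $W\sim(1,3,0)$. Anything else violates Eq. (8) or has fractional charges. In particular, $n$ is an integer. These three links contribute $(n,m)=(0,\frac12)$, $(1,1)$ and $(2,\frac34)$ respectively. Each contributes one unit to the second sum in Eq. (8), so the octet case has exactly three of them. This determines the least $m$ for each $n$, listed in the table below. For $n=2$, the content $G+W+2E$ has $m=15/4$, and every other content has $m\ge9/2$.

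The Cauchy–Schwarz inequality gives $\frac12\sum\omega d\,\delta^2\ge R^2/(6-n)$. For $n=6$ we have $R=0$ instead. Insert Eq. (9) into Eq. (7), add the exotics, and minimize over $x$. For all $n\le6$,
$$T\ge11h_2^2+13h_1^2+\left(m-\tfrac54\right)\sigma^2+\frac{\frac14(10-n)p^2+12pr+52r^2}{94-13n}\equiv Ah_2^2+Bh_1h_2+Ch_1^2 .\tag{10}$$
The coefficients are as follows, with decimals rounded.

| $n$ | $m$ | $A$ | $B$ | $C$ | $A-B^2/4C$ | $C-B^2/4A$ |
|---|---|---|---|---|---|---|
| 0 | 7/2 | 15.11 | 2.81 | 18.94 | 15.00 | 18.81 |
| 1 | 4 | 14.57 | 3.65 | 17.53 | 14.38 | 17.30 |
| 2 ($G+W+2E$) | 15/4 | 14 | 4 | 274/17 | 13.75 | 15.83 |
| 2 (others) | 9/2 | 14.75 | 5.50 | 16.87 | 14.30 | 16.35 |
| 3 | 17/4 | 14.98 | 6.68 | 16.29 | 14.29 | 15.54 |
| 4 | 4 | 16.17 | 8.33 | 16.74 | 15.13 | 15.66 |
| 5 | 9/2 | 19.53 | 10.93 | 19.53 | 18.01 | 18.01 |
| 6 | 17/4 | 25.56 | 7.13 | 25.56 | 25.07 | 25.07 |

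The last two columns are lower bounds on $T/h_2^2$ and $T/h_1^2$. Thus $T\ge15.5\,h_1^2$ always, and $T\ge14.29\,h_2^2$ unless the content is $G+W+2E$.

## 4. The Smallest Trace

The exact constant comes from the $X^3$ anomaly, which has not yet been used. Set $h_2=1$ and $h_1=h$, and suppose that $T\le14.15$. The content is then $G+W+2E$. By Eqs. (8) and (9), $q=-(\sigma+\ell)/3$, and the two $E$ pairs have average $\delta=\frac12(1-3h)-2\ell$.

Let $z_k$ be the charges of the singlets other than $\chi$. Then $T=T_0+\Delta$, where
$$T_0=14+4h+19h^2+14h\ell+17\ell^2,\qquad \Delta\ge12V_q+3V_l+\sum z_k^2 .\tag{11}$$
Equivalently,
$$T_0=\tfrac{1884}{137}+\tfrac{274}{17}\left(h+\tfrac{17}{137}\right)^2+17\left(\ell+\tfrac7{17}h\right)^2 .$$
Hence $\Delta<0.4$, and $(h,\ell)$ lies in the rectangle
$$-0.29\le h\le0.04,\qquad -0.17\le\ell\le0.27 .\tag{12}$$
In particular, $\sigma\ge0.71$.

The cubic anomaly of a quark family is quadratic in $q_i$, with leading coefficient $-9\sigma$. That of a lepton family is $2l_i^3-(l_i+h)^3$, and that of a link is $\omega d\,\sigma(\sigma^2+3\delta^2)/4$. Expanding about the averages, ${\rm Tr}X^3=0$ implies
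$$J-9\sigma V_q+3(\ell-h)V_l+\sum(l_i-\ell)^3+\sum z_k^3\le0,\tag{13}$$
$$J=\tfrac14(1+3h+15h^2+h^3)+3\ell h(h-2)+3\ell^2(1-2h+\ell).\tag{14}$$
The omitted terms are nonnegative. They come from the $\delta$'s of $G$ and $W$ and from the difference of the two $E$ pairs.

Now compare Eq. (13) with $\Delta$ term by term. The two lepton terms together are at least
$$-\left(0.63+\sqrt{V_l}\right)V_l\ge-V_l\ge-\tfrac94\sigma V_l .$$
For the singlets, Eq. (11) gives
$$z_k^2\le\Delta\le0.15-4h-16h^2<\tfrac9{16}\sigma^2 .$$
The last step holds because $0.4125+5.125h+16.5625h^2$ has no real root. Thus $\sum z_k^3\ge-\frac34\sigma\sum z_k^2$. Altogether $J\le\frac34\sigma\Delta$, or
$$T\ge F(h,\ell)\equiv T_0+\frac{4J}{3(1+h)} .\tag{15}$$

Define $N_*$ as the minimum of $F$ on the rectangle (12). To evaluate it, expand
$$3\sigma(F-14.1)=0.7+14.7h+84h^2+58h^3+18\ell h(1+3h)+\ell^2(63+27h+12\ell).\tag{16}$$
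The last bracket exceeds 53, so the terms containing $\ell$ add up to at least $-1.6h^2(1+3h)^2$. The right side is therefore at least
$$P(h)=0.7+14.7h+82.4h^2+48.4h^3-14.4h^4 .$$
On the rectangle $P''>66$. With $y=h+0.1$, this gives
$$P\ge0.00416-0.2704\,y+33\,y^2>0,\tag{17}$$
so $N_*>14.1$. On the other hand, $F(-0.1,\,0.01)=14.1020\ldots$, so $N_*<14.103$. This proves $T\ge N_*h_2^2$.

Two consequences will be needed. First, Eq. (17) shows that $F\le14.103$ requires $-0.11<h<-0.08$, and Eq. (14) gives $J>0$ in that part of the rectangle. Second, $P\ge0.7$ for $0\le h\le0.04$, so that $T>14.15$ whenever $h\ge0$.

It remains to include $\beta$. If $h_1h_2\le0$, then $|w|\le\max(|h_1|,|h_2|)$ and Eq. (5) follows at once. Otherwise take $h_2=1$ and $h_1=h>0$. The maximum of Eq. (2) over $\beta$ is $1+h^2/(1+h)$, whence
$$w^2\le1+h^2+\frac{h^2}{(1+h)^2}\le1+h^2+\min(h^2,\,h/4).$$
All contents except $G+W+2E$ have $T\ge14.5+2.8h+16h^2$. For them,
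$$T-14.11w^2\ge0.39-0.73h+1.89h^2>0 .$$
For $G+W+2E$ we have $T\ge14+4h+16h^2$, and there are three ranges.

- For $h\ge0.2$, $\ T-14.11w^2\ge-0.11+0.47h+1.89h^2>0$.
- For $0.04\le h\le0.2$, $\ T-14.11w^2\ge-0.11+4h-12.22h^2>0$.
- For $h\le0.04$, $\ N_*w^2<14.103\times1.0032<14.15<T$.

This completes the proof of Eqs. (5) and (6).

## 5. The Optimal U(1)-Extended Model

The constant $N_*$ is approached by anomaly-free models with rational charges. Take the content $G+W+2E$, with $(h,\ell)$ rational and near the minimum of $F$. Put $l_i=\ell$, give both $E$ pairs the value of $\delta$ found in Sec. 4, and put $q_i=(q+\zeta,\,q-\zeta,\,q)$. All mixed gauge anomalies vanish, and
$$T=T_0+24\zeta^2,\qquad {\rm Tr}X^3=J-18\sigma\zeta^2 .$$
Since $J>0$, a rational $\zeta$ makes ${\rm Tr}X^3$ as small as we please, while $T\to F$.

The residual anomalies are removed with singlets, as in Ref. [6], but here their effect on $T$ must also be small. The gravitational anomaly is cancelled by $k$ singlets of equal charge, which change $T$ by $O(1/k)$ and ${\rm Tr}X^3$ by $O(1/k^2)$. A remaining cubic anomaly $j$ is cancelled by four singlets of charges $(\xi+\eta,\ \xi-\eta,\ -\xi,\ -\xi)$, whose sum is zero and whose cubes add up to $6\xi\eta^2$. Choosing a rational $\eta\simeq|j|^{1/3}$ and $\xi=-j/6\eta^2$ changes $T$ by $O(|j|^{2/3})$. Hence $\inf N=N_*$.

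The mass bound is approached too, with a potential bounded from below. Take $M=1$ TeV and $\Lambda=2\times10^{16}$ GeV, so that $t=0.388$, and use $g_1^2=0.128$ and $g_2^2=0.426$. In each of the above models, replace $X$ by the combination of $X$ and $Y$ with $h_2=1$ and least trace $N$. Then ${\rm Tr}\,XZ=Nh_2(Z)$ for all $Z$.

Let $K_\Lambda$ tend to the rank-one form that vanishes on $X$ and has $K_\Lambda(Y)=g_1^{-2}-15t>0$. With $\kappa=1/(tN)$, Eq. (4) gives $K_M(X,Z)=h_2(Z)/\kappa$. Orthogonalizing $X$ to $Y$, we find
$$g_x^2(1-a)=\sigma\kappa,\qquad g_x^2(1-a)^2=\kappa-\tfrac14g_1^2 .$$
Choose $f^2=\sigma\kappa$, which removes the last term of Eq. (3) at large $\tan\beta$. Eq. (1) becomes
$$\begin{aligned}
\lambda_1&=\tfrac14g_2^2+g_1^2-(1-2h)\kappa, &\lambda_2&=\tfrac14g_2^2+\kappa,\\
\lambda_3&=\tfrac14g_2^2+h\kappa, &\lambda_3+\lambda_4&=-\tfrac14g_2^2+(1+2h)\kappa .
\end{aligned}\tag{18}$$
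As $N\to N_*$ we have $\kappa\to0.183$ and $-0.11<h<-0.08$, so all four quantities are positive. For large $\tan\beta$ and $m_A\gg v$, the mass $m_h^2\to2v^2\lambda_2$ tends to the bound (6), which is $(132.5\ {\rm GeV})^2$.

This limit uses family-dependent quark charges and many singlets, but very little is lost without them. Consider the family-universal assignment

| $Q$ | $u^c$ | $d^c$ | $L$ | $e^c$ | $H_1$ | $H_2$ | $\chi$ | $G,\ W$ | $2\times E^+$ | $2\times E^-$ | singlets |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $-4$ | $-10$ | $6$ | $0$ | $2$ | $-2$ | $14$ | $-12$ | $6$ | $11$ | $1$ | $-9,4,4,1$ |

It allows all the Yukawa couplings, as well as $\chi H_1H_2$, $\chi GG$, $\chi WW$ and $\chi E^+E^-$. The anomaly sums are
$$\begin{aligned}
SU(3)^2X:&\quad 3(-8-10+6)+36=0,\\
SU(2)^2X:&\quad -36+12+24=0,\\
Y^2X:&\quad -2-40+6+6+6+24=0,\\
YX^2:&\quad 3(16-200+36+4)+192+240=0,\\
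X:&\quad -72-90+54+6+24-12+66+24+(-9+4+4+1)=0,\\
X^3:&\quad -1152-9000+1944+24+5472-1728+2376+2664+(-729+64+64+1)=0 .
\end{aligned}$$
Here $N=2822/196=14.40$, which corresponds to 131.6 GeV. At the Landau-pole limit, the Abelian part of the quartic coupling is 1.5 times that of the best $E_6$ model and nearly twice that of $T_{3R}$.

Adding one doublet pair with $X=0$ changes neither $N$ nor the anomalies. The three standard beta-function coefficients then all shift by 3, so unification is preserved at one loop. This unifying set of fields is known [10,12]; the charges and their near-optimality are what is new.

The coupling need not be close to its pole. Rescale the charges so that $h_2=1$, and at $\Lambda$ take unit coupling and no kinetic mixing. Since ${\rm Tr}XY=54/7$, Eq. (4) gives $g_x^2=0.135$ and $a=0.057$. For $f^2=g_x^2(1-a)=0.127$,
$$\lambda_1=0.033,\qquad\lambda_2=0.259,\qquad\lambda_3=0.082,\qquad\lambda_3+\lambda_4=-0.004>-\sqrt{\lambda_1\lambda_2}.$$
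The potential is bounded from below, and $m_h=125$ GeV at tree level for large $\tan\beta$. The value $f=0.36$ is about half of the usual perturbative limit on this coupling [6].

The gauge symmetry forbids renormalizable masses for the four singlets, so they are naturally light, like the singlet neutrinos of Ref. [1]. They may be replaced by the set $(-9,4,3,3,3,-2,-2)$, which has the same anomalies and gives $N=14.49$. The two fields $S$ of charge $-2$ then allow $LH_2S\chi/\Lambda$, an operator of the type considered in Ref. [13]. It yields two Dirac neutrino masses of order $vu/\Lambda\sim0.1$ eV for $u\sim10$ TeV. The exotics of these examples have no renormalizable decays, and I have not studied their cosmology.

## 6. Conclusions

(1) Under assumptions (i)–(iv), the bound of Refs. [1,2] has the absolute maximum (6), whatever the gauge coupling, charges, kinetic mixing, exotic content and $f$. For $\Lambda=2\times10^{16}$ GeV and $M=1$ TeV it is 132.5 GeV, or about 160 GeV with the top-quark correction used there. For $M=5$ TeV the tree-level bound is 135 GeV. Eq. (5) at $\tan\beta=1$ also gives $g_x^2<16/(9N_*t)$. The value $g_x^2=0.5$ thus implies a Landau pole below $5\times10^{11}$ GeV for $M=1$ TeV.

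(2) The constant $N_*=14.10$ is optimal and singles out the content $G+W+2E$. With this content, a family-universal U(1) gives 125 GeV at tree level and has no one-loop Landau pole up to the unification scale.

(3) The results use tree-level matching and one-loop running. Loops of the new gauge sector can shift $m_h$ by several GeV [8]. If the trilinear term is not small, the standard inequality of Ref. [3], combined with $T\ge N_*\max(h_1^2,h_2^2)$, gives Eq. (6) with $f^2v^2\sin^22\beta$ added. Models that forbid some Yukawa couplings [3,14] or have several singlet expectation values lie outside the assumptions. If only (ii) is kept, Eq. (7) without $\chi$ still gives $N\ge356/43$ for any number of U(1) factors. The optimal constant in that wider class remains open.

## References

[1] E. Ma, *Broken Supersymmetric U(1) Gauge Factor at the TeV Scale*, UCRHEP-T183 (1996).

[2] E. Keith and E. Ma, hep-ph/9704441.

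[3] M. Cvetič, D. A. Demir, J. R. Espinosa, L. Everett and P. Langacker, Phys. Rev. D56, 2861 (1997).

[4] S. F. King, S. Moretti and R. Nevzorov, hep-ph/0510419.

[5] F. del Aguila, G. D. Coughlan and M. Quirós, Nucl. Phys. B307, 633 (1988); W. Loinaz and T. Takeuchi, hep-ph/9903362.

[6] D. E. Morrissey and J. D. Wells, hep-ph/0512019.

[7] P. Batra, A. Delgado, D. E. Kaplan and T. M. P. Tait, JHEP 02, 043 (2004).

[8] F. Staub, arXiv:1603.05852.

[9] P. Lodone, arXiv:1004.1271.

[10] J. Erler, hep-ph/0006051.

[11] H.-S. Lee, K. T. Matchev and T. T. Wang, arXiv:0709.0763.

[12] P. J. Fox, A. E. Nelson and N. Weiner, JHEP 08, 035 (2002); A. E. Nelson, N. Rius, V. Sanz and M. Ünsal, hep-ph/0206102.

[13] G. Cleaver, M. Cvetič, J. R. Espinosa, L. Everett and P. Langacker, Phys. Rev. D57, 2701 (1998).

[14] D. A. Demir, G. L. Kane and T. T. Wang, hep-ph/0503290.
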